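\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb}

\begin{document}
\title{(Non)Automaticity of Liouville's Function via Repeated Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11B85; Secondary 11J91, 11N64}
\keywords{automatic sequences, Liouville function, multiplicative functions, transcendence}

\begin{abstract}
Coons proved that Liouville's function $\lambda$ is $k$--automatic for no $k\geq 2$, so that its generating series is transcendental over $\mathbb{F}_p(X)$ for every odd prime $p$. We give an elementary proof of about a page. It rests on the observation that writing a string of digits several times in a row multiplies its value by a factor which depends only on the length of the string and the number of copies. The only fact needed about the distribution of primes is that for each $M$ some prime is congruent to $1$ modulo $M$, and its short classical proof is included.
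\end{abstract}

\maketitle

\section{Introduction}

In \cite{Coons}, Coons studies which of the classical arithmetic functions can be computed by a finite automaton. His main result answers a question of Yazdani about Liouville's function
$$\lambda(n)=(-1)^{\Omega(n)},$$
where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. This function is completely multiplicative, that is, $\lambda(mn)=\lambda(m)\lambda(n)$ for all $m,n\geq 1$, and it equals $-1$ at every prime.

Fix an integer $k\geq 2$. A sequence $t=(t(n))_{n\geq 0}$ with finitely many values is called {\em $k$--automatic} when its {\em $k$--kernel}
$$K=\{(t(k^ln+r))_{n\geq 0}: l\geq 0,\ 0\leq r<k^l\}$$
is a finite set. This property does not depend on the value $t(0)$, and we put $\lambda(0)=0$. The link with transcendence is the following.

\begin{theorem}[Christol \cite{Chr}]\label{christol}
Let $p$ be a prime. A series $\sum_{n\geq 0}t(n)X^n\in\B{F}_p[[X]]$ is algebraic over $\B{F}_p(X)$ exactly when $t$ is $p$--automatic.
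\end{theorem}

In Section \ref{words} we give a new proof of the main theorem of \cite{Coons}.

\begin{theorem}[Coons \cite{Coons}]\label{main}
There is no $k\geq 2$ for which $\lambda$ is $k$--automatic. Consequently, for every prime $p>2$, the series $\sum_{n\geq 1}\lambda(n)X^n\in\B{F}_p[[X]]$ is transcendental over $\B{F}_p(X)$.
\end{theorem}

The earlier proofs known to us all draw on substantial analytic number theory. Coons shows that $\sum\lambda(n)n^{-s}=\zeta(2s)/\zeta(s)$ has more poles than a theorem of Allouche, Mend\`es France, and Peyri\`ere \cite{AMP} permits. For this he uses von Mangoldt's count of the zeros of $\zeta$, the absence of zeros on $\Re s=1$, and Selberg's theorem on zeros on the critical line. This is also the method cited for $\lambda$ in the survey \cite{ASY}.

Theorem \ref{main} follows as well from later work on multiplicative automatic sequences, which led to the classification of Konieczny, Lema\'nczyk, and M\"ullner \cite{KLM}. Schlage-Puchta \cite{SP2} shows that a nonvanishing completely multiplicative automatic function is almost periodic, which excludes $\lambda$ once one knows that $\lambda$ has mean zero on every arithmetic progression. Li \cite{Li} appeals to a theorem of Frantzikinakis and Host on the block complexity of multiplicative functions. The shortest derivation we know is that of Klurman and Kurlberg \cite{KK}, used again by Konieczny \cite{Kon}. They note that a finite kernel forces an identity $f(k^in+1)=f(k^jn+1)$ with $i\neq j$. They then apply a deep theorem of Elliott and Kish \cite[Theorem 2]{EK}, by which a nonvanishing completely multiplicative solution $f$ agrees with a Dirichlet character away from finitely many primes. The difficulty of that proof lies in the quoted theorem.

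Our proof of non--automaticity works directly from the definition and uses none of these results. Theorem \ref{christol} serves, as it does in \cite{Coons}, only to restate the conclusion in terms of power series. In Section \ref{general} we show that the same argument applies to every completely multiplicative function with values in a finite abelian group.

\section{Repeated Words and (non)Automaticity}\label{words}

A {\em word} is a finite string of digits from $\{0,1,\ldots,k-1\}$, with leading zeros allowed. We write $|w|$ for the length of $w$ and $[w]$ for the integer it represents in base $k$, so that $[vw]=k^{|w|}[v]+[w]$. The word $w^N$ consists of $N$ copies of $w$, and
\begin{equation}\label{repeat}
[w^N]=[w]\cdot\bigl(1+k^{|w|}+k^{2|w|}+\cdots+k^{(N-1)|w|}\bigr).
\end{equation}

Words act on sequences by $(T_wg)(n)=g(k^{|w|}n+[w])$, and the formula for $[vw]$ gives $T_{vw}=T_v\circ T_w$. The $k$--kernel $K$ of $t$ is the set of all the sequences $T_wt$, so every $T_w$ maps $K$ into itself. Note also that $t([w])=(T_wt)(0)$.

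When we say that $w$ begins and ends with $u$, the two occurrences of $u$ may overlap or coincide.

\begin{lemma}\label{power}
Let $t$ be $k$--automatic. There are a word $u$ with $[u]\geq 1$ and an integer $N\geq 1$ such that $t([w^N])$ has the same value for all words $w$ that begin and end with $u$.
\end{lemma}

\begin{proof}
Among the words $u$ with $[u]\geq 1$, choose one for which the finite set $I=T_u(K)$ has the fewest elements, and put $N=(\#I)!$.

Let $w$ begin and end with $u$. Since $w$ begins with $u$, we have $T_w(I)\subseteq T_u(K)=I$. By minimality, $T_w(I)=T_{wu}(K)$ has at least $\#I$ elements. So $T_w$ permutes $I$, and $T_w^N$ fixes every element of $I$.

In particular $T_u$ permutes $I$. As $T_ut\in I$, there is a $g\in I$, independent of $w$, with $T_ut=T_ug$. Since $w$ ends with $u$, it follows that $T_wt=T_wg$, and therefore
$$T_w^Nt=T_w^Ng=g.$$
Evaluating at $0$ gives $t([w^N])=g(0)$.
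\end{proof}

The second lemma is a classical elementary case of Dirichlet's theorem. We recall the usual proof.

\begin{lemma}\label{prime}
For every integer $M\geq 2$ there is a prime $q\equiv 1\pmod M$.
\end{lemma}

\begin{proof}
Let $\Phi_M$ be the $M$th cyclotomic polynomial. Each of its roots $\xi$ satisfies $|M-\xi|>1$, so the integer $\Phi_M(M)$ has a prime factor $q$. Then $q\mid M^M-1$, so $q\nmid M$ and the order $d$ of $M$ modulo $q$ divides $M$. If $d<M$, then $(X^d-1)\Phi_M(X)$ divides $X^M-1$ in $\B{Z}[X]$, which makes $M$ a multiple root of $X^M-1$ modulo $q$. This is impossible, because the derivative there is $M^M\equiv 1$. Hence $M=d$ divides $q-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\lambda$ is $k$--automatic, and take $u$ and $N$ from Lemma \ref{power}. Put $c=[u]$ and $M=k^{|u|}$, so that $1\leq c<M$. The values of the words of length $|u|+l$ that begin and end with $u$ form the set
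\begin{equation}\label{Sl}
S_l=\{n\in\B{Z}:\ ck^l\leq n<(c+1)k^l,\ \ n\equiv c\ (\mathrm{mod}\ M)\};
\end{equation}
the inequalities prescribe the first $|u|$ digits and the congruence prescribes the last $|u|$. By \eqref{repeat}, all these words satisfy $[w^N]=[w]R_l$ with one and the same integer $R_l\geq 1$. Lemma \ref{power} thus says that $\lambda(nR_l)=\lambda(n)\lambda(R_l)$ is the same for all $n\in S_l$. Cancelling $\lambda(R_l)$, we find that {\em $\lambda$ is constant on each $S_l$.}

Now let $q\equiv 1\pmod M$ be a prime, and let $m$ be $1$ or $q$. For a positive integer $y\equiv 1\pmod M$, the number $cmy^2$ lies in $S_l$ as soon as
$$\left(\frac{k^l}{m}\right)^{1/2}\leq y<\left(1+\frac1c\right)^{1/2}\left(\frac{k^l}{m}\right)^{1/2}.$$
For large $l$ this interval is longer than $M$ for both values of $m$, and so it contains such a $y$. A single set $S_l$ therefore contains numbers $cy^2$ and $cqz^2$. But
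$$\lambda(cy^2)=\lambda(c)\qquad\text{and}\qquad\lambda(cqz^2)=-\lambda(c),$$
a contradiction.

Finally, for a prime $p>2$ the values $-1,0,1$ remain distinct in $\B{F}_p$. The reduction of $\lambda$ modulo $p$ thus has an infinite $p$--kernel too, and its generating series is transcendental by Theorem \ref{christol}.
\end{proof}

\begin{remark}
The separate ingredients have precedents. Choosing a map with smallest image is the standard approach to the minimal ideal of a finite semigroup, going back to Suschkewitsch \cite{Sus}; M\"ullner \cite{Mul} uses such images in the study of automatic sequences. Konieczny \cite{Kon} uses idempotent powers of transition maps, and the geometric series for a repeated block, for multiplicative sequences that vanish often. Constancy on intervals $[x,(1+\varepsilon)x]$ is the basis of Schlage-Puchta's criterion \cite{SP1}, and meeting such intervals with a slowly growing sequence is an idea of Minsky and Papert \cite{MP}. Changing the sign of $\lambda$ within a progression by means of a prime $q\equiv 1$ appears, for instance, in \cite{BCG}. The step we have not seen elsewhere is to combine Lemma \ref{power} with \eqref{repeat} and cancel the common factor $R_l$, whose factorization never has to be known.
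\end{remark}

\section{Repeated Words and Dirichlet Characters}\label{general}

Replacing squares by higher powers gives a more general statement. For complex--valued functions it is contained in the classifications of \cite{Li,KLM}; see also \cite{KK}.

\begin{theorem}\label{group}
Let $G$ be a finite abelian group, and let $f$ be a completely multiplicative $k$--automatic function from the positive integers to $G$. Then there is a power $M>1$ of $k$ such that $f(m)=1$ for every positive $m\equiv 1\pmod M$.
\end{theorem}

\begin{proof}
Assign any value to $f(0)$, apply Lemma \ref{power} to $f$, and define $c$, $M$, and $S_l$ as in \eqref{Sl}. Since $f(R_l)$ can be cancelled in $G$, the function $f$ is constant on each $S_l$.

Let $e=\#G$, and fix a positive $m\equiv 1\pmod M$. The positive real $y$ with $ck^l\leq cmy^e<(c+1)k^l$ form an interval whose length tends to infinity with $l$, and the same holds with $1$ in place of $m$. So for large $l$ there are positive integers $y\equiv z\equiv 1\pmod M$ such that $cy^e$ and $cmz^e$ both lie in $S_l$. Then
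$$f(c)=f(cy^e)=f(cmz^e)=f(c)f(m),$$
and $f(m)=1$.
\end{proof}

\begin{corollary}
A completely multiplicative $k$--automatic function $f$ with values in $\B{C}\setminus\{0\}$ agrees, on the positive integers coprime to $k$, with a Dirichlet character modulo a power of $k$.
\end{corollary}

\begin{proof}
The image of $f$ is a finite subset of $\B{C}\setminus\{0\}$ closed under multiplication, so it is a finite group. Take $M$ from Theorem \ref{group}. If $a\equiv b\pmod M$ are coprime to $k$, choose $a'\geq 1$ with $aa'\equiv 1\pmod M$. Then $f(a)f(a')=1=f(b)f(a')$, so $f(a)=f(b)$. Hence $f$ induces a character of $(\B{Z}/M\B{Z})^\times$.
\end{proof}

\begin{corollary}
For all $k,v\geq 2$, the sequence $(\Omega(n)\bmod v)$ is not $k$--automatic. Hence $\sum_{n\geq 1}\Omega(n)X^n\in\B{F}_p[[X]]$ is transcendental over $\B{F}_p(X)$ for every prime $p$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{group}, applied with the additive group $G=\B{Z}/v\B{Z}$, gives $v\mid\Omega(m)$ for all positive $m\equiv 1\pmod M$. This fails for the prime of Lemma \ref{prime}. For the second statement take $k=v=p$ and apply Theorem \ref{christol}.
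\end{proof}

\section{Concluding Remarks}

Some arithmetic input such as Lemma \ref{prime} is unavoidable, because nonconstant completely multiplicative functions with values $\pm1$ can be automatic. For example, the function given by $f(2^am)=(-1)^{(m-1)/2}$ for odd $m$ is $2$--automatic. It equals $1$ on the class $1$ modulo $4$, in agreement with Theorem \ref{group}.

The method has two limitations. It needs both $f(nR_l)=f(n)f(R_l)$ and $f(R_l)\neq 0$, so it does not apply as it stands to the M\"obius function. Also, it shows that the kernel of $\lambda$ is infinite without deciding whether two prescribed members, such as $\lambda(k^in+1)$ and $\lambda(k^jn+1)$, are different. The theorem of Elliott and Kish does give that finer information, but Theorem \ref{main} does not require it.

\end{document}
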